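# Dynamical Revivals in the Fermi Accelerator at Finite Driving Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the revival time of an atom bouncing on a periodically moving hard mirror, for a general smooth waveform and without expanding in the modulation strength. We prove that wave packets near a smooth invariant curve with Diophantine period undergo full and fractional revivals. The revival time is an explicit average over the curve, and the error in the wave function is of order $(\hbar\omega/E)^{1/3}$. At fixed classical period every modulation shortens the revival time. We give two explicit upper bounds, one of which is optimal at high energy. The known semiclassical formulas follow in the limit of weak driving.

---

A wave packet in an anharmonic well spreads and later reassembles [1]. Periodic driving destroys the conservation of energy on which the usual theory of these revivals rests. An atom bouncing on a modulated mirror [2], the atomic Fermi accelerator, is a simple system in which to study the consequences. For a mirror at height $\lambda\sin\omega t$, Saif [3] kept a single resonance and expanded a Mathieu characteristic value. For $E\gg\hbar\omega$ he obtained the revival time

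$$T_\lambda\simeq T_0^{(n)}\left[1-\frac38\left(\frac{M\lambda g}{E}\right)^2\frac1{(1-r)^4}\right].\tag{1}$$

Here $r=(E_N/E)^{1/2}$, $E_N$ is the energy of the resonance, and $T_0^{(n)}$ is the undriven revival time at the same quantum number. Saif, Alber, Savichev and Schleich [4] also gave a series over all resonances, again of second order in $\lambda$. Later work carried the single-resonance method to other potentials and to strong coupling within one resonance [5]. These treatments contain no error estimate.

Do revivals survive when the driving is too strong to be expanded and no single resonance dominates? If so, when do they occur? In this letter we answer both questions for the invariant curves that lie between the resonances. We obtain the revival time at finite amplitude, Eq. (19), prove that the Schrödinger evolution follows it, Eq. (22), and derive the general bounds (25) and (26).

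Several of our tools have a long history. Quasi-energies were quantized on invariant tori in Ref. [6], quasimodes on KAM tori go back to Ref. [7], and rigorous revival theorems exist for time-independent Hamiltonians [8]. Here we need a construction for a moving wall that is uniform in the energy, so that it also applies when Planck's constant is held fixed.

Consider an atom of mass $M$ above a hard mirror whose height $f(t)$ is smooth and has period $2\pi/\omega$. We use units with $M=g=\omega=1$, so that $\hbar$ and $\lambda$ stand for $\hbar\omega^3/Mg^2$ and $\lambda\omega^2/g$. The wave function obeys

$$i\hbar\,\partial_t\psi=-\frac{\hbar^2}2\partial_z^2\psi+z\psi\quad\text{for } z>f(t),\qquad \psi(f(t),t)=0.\tag{2}$$

We assume that the effective gravity $\gamma(t)=1+\ddot f(t)$ is positive. In the frame of the mirror the Hamiltonian is $p^2/2+\gamma(t)z$. Its domain does not depend on time, so Eq. (2) has a unitary propagator $U(t)$.

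We first describe the classical motion. An invariant curve of mean period $\tau$ is a family of trajectories with impact times $h(\theta+j\tau)$, $j\in\mathbb Z$. Here $h'>0$, and $h(\theta)-\theta$ is smooth and $2\pi$-periodic with mean zero. A subscript $\pm$ denotes a shift of $\theta$ by $\pm\tau$. Angular brackets denote the mean over $\theta$, and an overbar denotes the mean over $t$.

The flight that starts at time $h(\theta)$ lasts $\Delta=h_+-h$. It follows the parabola

$$Z(\theta,t)=E(\theta)-\tfrac12(t-\sigma)^2,\qquad \sigma(\theta)=\frac{h+h_+}2+\frac{f(h_+)-f(h)}{\Delta},\tag{3}$$

with $E(\theta)=f(h)+(\sigma-h)^2/2$. It leaves the mirror with relative speed $u=\sigma-h-\dot f(h)$. The law of elastic reflection is

$$\sigma+\sigma_-=2h+2\dot f(h).\tag{4}$$

We exclude resonances by the Diophantine condition

$$|e^{ik\tau}-1|\ge D\,k^{-\nu},\qquad k=1,2,\dots\tag{5}$$

*Our hypothesis is that Eq. (4) has such a solution $h$, with $\tau$ obeying Eq. (5).* We fix $f$, $D>0$, $\nu$, a positive lower bound for $h'$, an upper bound for each derivative of $h$, and an upper bound for $\hbar$. The estimates below are uniform in all $\tau$, $h$ and $\hbar$ compatible with these data. We do not assume that $f$ is small.

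KAM theory supplies such curves. Equation (4) is equivalent to the Euler–Lagrange equation for the action of one flight,

$$S=\frac{[f(h_+)-f(h)]^2}{2\Delta}-\frac\Delta2\,[f(h_+)+f(h)]-\frac{\Delta^3}{24}.\tag{6}$$

We use the KAM theorem in the following form [9]. Let the action be analytic with nonzero mixed derivative, and let Eq. (5) hold. Suppose that an analytic $h$ with $h'>0$ solves the equation up to a sufficiently small error in a complex strip. Then, in a narrower strip, an exact solution lies within a constant times that error. The constants depend only on $D$, $\nu$ and the analytic and nondegeneracy bounds.

For $S/\tau$ these bounds are uniform in $\tau$, once the irrelevant terms affine in $\Delta$ are removed. Starting from $h=\theta$, we therefore obtain a curve for every $\tau$ obeying Eq. (5), provided $f$ is analytic and below a threshold independent of $\tau$. These curves extend to arbitrarily high energy. Strongly driven examples are constructed after Eq. (26).

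We need a few properties of the curve. As a function of $t$, the difference $Z-f$ vanishes at $h$ and $h_+$ and has second derivative $-\gamma$. Hence for every real $t$ there is a $t^*$ with

$$Z(\theta,t)-f(t)=\tfrac12\gamma(t^*)\,(t-h)(h_+-t).\tag{7}$$

In particular $u$ is positive and comparable with $\tau$.

Put $y=uh'$. Differentiating the two impact conditions gives $\partial_\theta Z=-y$ at $t=h$ and $\partial_\theta Z=y_+$ at $t=h_+$. By Eq. (3), $\partial_\theta Z$ is linear in $t$ with slope $\sigma'$. Together with Eq. (4) this yields

$$\Delta\,\sigma'=y+y_+,\qquad \sigma'+\sigma'_-=2\gamma(h)h',\qquad 2u=\sigma-\sigma_-.\tag{8}$$

Thus $\sigma'$ is bounded above and away from zero, and $\sigma$ has a smooth inverse $\vartheta$. We also have $\langle h'\rangle=\langle\sigma'\rangle=1$ and $\langle\Delta\rangle=\langle2u\rangle=\tau$. The derivatives of $E(\theta)$ are $O(\tau)$.

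We now quantize the motion. The small parameters are

$$\delta=(\hbar/\tau^2)^{1/3},\qquad \varepsilon=\hbar/\tau.\tag{9}$$

In ordinary units $\delta^3=\hbar\omega/8E$, where $E=Mg^2\tau^2/8$. The limit $\delta\to0$ therefore includes both $\hbar\to0$ and high energy at fixed $\hbar$. Since $\tau\ge D$ and $\hbar$ is bounded, we have $D\delta^3\le\varepsilon=O(\delta^{3/2})$, and $\tau$ and $1/\hbar$ are bounded by powers of $1/\delta$.

The momentum during a flight is $\sigma-t$. Because $\sigma'>0$, there are no caustics in momentum space, which suggests the ansatz

$$\psi=\int\frac{ds}{\sqrt{2\pi\hbar}}\,\chi(s,t)\,b(s)\,e^{i\Phi/\hbar},\qquad \Phi=(s-t)z+\frac{(s-t)^3}6-W(s).\tag{10}$$

For each $s$ the exponential solves the differential equation in (2) exactly. At time $t=h(\theta)$ the departing flight has $s=s_\uparrow=\sigma(\theta)$, and the arriving flight has $s=s_\downarrow=\sigma_-(\theta)$. The smooth cutoff $\chi$ equals one on $[s_\downarrow-1,s_\uparrow+1]$ and vanishes outside $[s_\downarrow-2,s_\uparrow+2]$. It has bounded derivatives and is unchanged when $s$ and $t$ both advance by $2\pi$.

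For a large integer $L$ we take

$$W=W_0+\tau\sum_{j=1}^L\eta^jw_j(\vartheta),\qquad b=\sqrt{\vartheta'}\,\exp\sum_{1\le j+k\le L}\eta^j(i\varepsilon)^kb_{jk}(\vartheta).\tag{11}$$

Here $W_0'(s)=E(\vartheta(s))$, $w_1(\theta)=\theta$, and $\eta=O(\delta^2)$ is real. The other $w_j$ and the $b_{jk}$ are real periodic functions still to be chosen. If $K$ is the mean of $W_0'$, then $\psi$ has Floquet form with quasi-energy $\mathcal E=K+\tau\eta$.

We call a quantity negligible if it is $O(\delta^N)$, where $N$ can be made arbitrarily large by increasing $L$. Multiplication by fixed powers of $\tau$, $1/\hbar$ and $1/\delta$ preserves this property.

At $\eta=0$ we have

$$\partial_s\Phi=z-Z(\vartheta(s),t),\qquad \partial_s^2\Phi\big|_{s_\uparrow}=\frac y{\sigma'},\qquad \partial_s^2\Phi\big|_{s_\downarrow}=-\frac y{\sigma'_-}.\tag{12}$$

All derivatives of $\partial_s\Phi$ are $O(\tau)$ on the support of $\chi$, and $\eta$ changes $\partial_s\Phi$ by $O(\tau\eta)$.

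The only error in the differential equation comes from $\partial_t\chi$. On its support Eq. (7) gives $\partial_s\Phi\ge z-f+\mathrm{const}\cdot\tau$. Repeated integration by parts then shows that this error is negligible in $L^2(z>f)$.

It remains to satisfy the boundary condition. At $z=f(t)$, Eq. (7) shows that there are exactly two stationary points, within $O(\eta)$ of $s_\uparrow$ and $s_\downarrow$. Both are uniformly nondegenerate for the phase $\Phi/\tau$. The method of stationary phase [10], with large parameter $1/\varepsilon$, gives $\psi=\psi_\uparrow+\psi_\downarrow$ up to negligible terms, where

$$\psi_{\uparrow,\downarrow}=e^{i\Phi_{\uparrow,\downarrow}/\hbar\pm i\pi/4}\,|\partial_s^2\Phi|^{-1/2}\sum_{k=0}^L(i\varepsilon)^k\,\mathcal D_kb.\tag{13}$$

Everything is evaluated at the respective stationary point. We have $\mathcal D_0=1$, and the $\mathcal D_k$ are differential operators with real coefficients. These coefficients are periodic in $t$ and have bounded derivatives in $t$ and $\eta$.

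We first make the difference of the two phases independent of time. At $\eta=0$ both critical values have the same time derivative, $\dot f^2/2-u^2/2-f$. Their difference $\mathcal A_0=\Phi_\downarrow-\Phi_\uparrow$ is thus already constant. By Eq. (12) it is the phase-space area enclosed by the curve.

The coefficient of $\eta^j$ in $(\Phi_\downarrow-\Phi_\uparrow)/\tau$ has the form

$$w_j(\theta)-w_j(\theta-\tau)+P_j(\theta),$$

where $P_1=0$ and $P_j$ is periodic and determined by $w_1,\dots,w_{j-1}$. For $j=1$ this coefficient equals $\tau$. For $j\ge2$ we choose $w_j$ so that it equals the constant $\alpha_j=\langle P_j\rangle$. The equation for $w_j$ is solved by a Fourier series, and Eq. (5) bounds every derivative of the solution. Up to negligible terms the phase difference is then

$$\mathcal A(\eta)=\mathcal A_0+\tau\Big(\tau\eta+\sum_{j=2}^L\alpha_j\eta^j\Big).\tag{14}$$

The coefficient $\alpha_2$ can be found without solving for any $w_j$. In second order the term $-\tau\eta\vartheta$ in $\Phi$ shifts a critical value by $-(\tau\eta\vartheta')^2/(2\partial_s^2\Phi)$. Equation (12) therefore gives $P_2=(\tau/2y)(1/\sigma'+1/\sigma'_-)$. We shift $\theta$ by $\tau$ in the second term and use Eq. (8). The result is $\alpha_2=2X$, with

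$$X=\frac\tau4\left\langle\frac1y\Big(\frac1{\sigma'}+\frac1{\sigma'_-}\Big)\right\rangle=\frac\tau4\left\langle\frac{\Delta}{y\,y_+}\right\rangle.\tag{15}$$

An average of this type is familiar in KAM theory as the torsion of the curve [9]. It is bounded above and away from zero.

The amplitudes in Eq. (13) are matched in the same way. At $\eta=\varepsilon=0$ both equal $y^{-1/2}$. The logarithm of their ratio has a Taylor series in $\eta$ and $i\varepsilon$ with real periodic coefficients. Each coefficient is $b_{jk}(\theta)-b_{jk}(\theta-\tau)$ plus terms fixed at lower total order, so we can choose $b_{jk}$ to make it constant. Up to negligible terms we obtain

$$\psi_\uparrow/\psi_\downarrow=i\exp[-i\mathcal A(\eta)/\hbar+\ell(\eta,i\varepsilon)].\tag{16}$$

Here $\ell$ is a polynomial with bounded real coefficients and $\ell(0,0)=0$. In particular $\operatorname{Im}\ell$ is divisible by $\varepsilon$.

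The ratio (16) is negative when $\mathcal A/\hbar-\operatorname{Im}\ell=2\pi(n+3/4)$ with integer $n$. Put $n_0=\mathcal A_0/2\pi\hbar-3/4$ and $\mu=n-n_0$. The quantization condition becomes

$$\eta+\frac1\tau\Big(\sum_{j=2}^L\alpha_j\eta^j-\varepsilon\operatorname{Im}\ell\Big)=\xi,\qquad \xi=2\pi\delta^3\mu.\tag{17}$$

We fix any $R>0$ and restrict $n$ to $|\mu|\le R/\delta$. For small $\delta$ the implicit function theorem gives a solution $\eta_n=O(\delta^2)$, as required.

We must still show that the modulus $\varrho=e^{\operatorname{Re}\ell}=1+o(1)$ differs negligibly from one. For this we use the probability current through the mirror, $\operatorname{Re}[\psi^*(-i\hbar\partial_z-\dot f)\psi]$. The operator $-i\hbar\partial_z-\dot f$ inserts the factor $s-t-\dot f$ in Eq. (10), which equals $\pm u[1+o(1)]$ at the stationary points. Up to negligible terms the current is therefore

$$(\varrho-1)\,[2+o(1)]\,u|\psi_\downarrow|^2=(\varrho-1)\,[2/h'+o(1)].$$

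The norm of $\psi$ is periodic in time, and $\psi$ solves the differential equation up to a negligible error. Hence the current integrated over a period is negligible, and so is $\varrho-1$.

The boundary value $\beta(t)=\psi(f(t),t)$ is thus negligible. Its second derivative is bounded by a fixed power of $1/\delta$. By the inequality $\sup|\dot\beta|^2\le4\sup|\beta|\sup|\ddot\beta|$, its first derivative is negligible too. The function $\psi-\beta(t)e^{-(z-f)}$ then vanishes on the mirror and solves Eq. (2) up to a negligible error.

Let $\psi_n$ denote the function (10) at $\eta=\eta_n$. Duhamel's formula now shows that $U(t)\psi_n(0)-\psi_n(t)$ is negligible for $|t|$ up to any fixed power of $1/\delta$.

To find the quasi-energies $\mathcal E_n=K+\tau\eta_n$ we invert Eq. (17):

$$\eta=\eta_*+\frac{\tau}{\tau_c}\,\xi-\frac{2X}\tau\xi^2+\frac1\tau\Big(\frac{8X^2}\tau-\alpha_3\Big)\xi^3+O\Big(\frac{\varepsilon^2\xi^2+\xi^4}\tau\Big).$$

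The constants satisfy $\eta_*=O(\varepsilon^2/\tau)$ and $\tau_c=\tau+O(\varepsilon^2)$. Since $\xi=O(\delta^2)$ and $\varepsilon^2=O(\delta^3)$, it follows that

$$\frac{\mathcal E_n-\mathcal E_*}{2\pi\hbar}=\frac\mu{\tau_c}-\frac{\mu^2-\Gamma\delta^3\mu^3+O(\delta)}{T_\lambda}.\tag{18}$$

Here $\mathcal E_*=K+\tau\eta_*$, the coefficient $\Gamma=\pi(8X/\tau-\alpha_3/X)$ is bounded, and $T_\lambda=\tau^4/(4\pi\hbar X)$. In ordinary units,

$$\boxed{\;T_\lambda=\frac{M\tau^3}{\pi\hbar}\left\langle\frac{h_+-h}{u\,u_+\,h'\,h'_+}\right\rangle^{-1}.\;}\tag{19}$$

The average involves only flight times, impact speeds and $1/h'$, which is proportional to the density of impact phases. It is therefore determined by a single classical trajectory.

As a check, take the mirror at rest. Then $h=\theta$, $u=\tau/2$ and $X=1$, and $\mathcal A$ is the Taylor polynomial of $(8\mathcal E)^{3/2}/12$. We recover the levels $\mathcal E_n\simeq\frac12[3\pi\hbar(n+3/4)]^{2/3}$, with $\Gamma=32\pi/3\tau$. The revival time takes its known value, which in ordinary units is

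$$T_0=\frac{Mg^2\tau^4}{4\pi\hbar}.\tag{20}$$

In general $T_\lambda=T_0/X$, where $T_0$ refers to the undriven atom with the same period.

We next show that $T_\lambda$ governs the evolution of wave packets. Let

$$F(x)=\tau^{-1/2}\sum_n a_ne^{2\pi i\mu x/\tau},\qquad \sum_n|a_n|^2=1,$$

where the sum runs over $|\mu|\le R/\delta$. The packet with profile $F$ along the curve is the restriction to $z>f(t)$ of

$$V_tF=\int\frac{ds}{\sqrt{2\pi\hbar}}\,\chi\sqrt{\vartheta'}\,F(t-\vartheta(s))\,e^{i[(s-t)z+(s-t)^3/6-W_0(s)+Kt]/\hbar}.\tag{21}$$

The map $V_t$ is built from classical data and has the period of the mirror. The variable $x=t-\vartheta(s)$ is $O(\tau)$ and covers a bounded number of periods of $|F|$. By Plancherel's theorem $V_t$ is therefore uniformly bounded.

Moreover, $V_t$ preserves scalar products up to $o(1)$. To see this, note that the Cauchy–Schwarz inequality gives $|F^{(k)}|=O((\delta\tau)^{-k-1/2})$. Split the integral smoothly into layers of width $d=\varepsilon^{4/9}$ around $s_\downarrow$ and $s_\uparrow$, an inner part and an outer part. The layers have squared norm $O(d/\delta\tau)=O(\delta^{1/3})$.

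For the inner part at $z<f$, and for the outer part at $z>f$, Eq. (7) gives $|\partial_s\Phi|\ge|z-f|+\mathrm{const}\cdot\tau d$. Each integration by parts gains a factor $\varepsilon/d^2=\varepsilon^{1/9}$, so these two contributions are negligible. The inner part covers exactly one period of $|F|$, apart from the layers. Plancherel's theorem and polarization prove the claim.

Now compare Eqs. (10) and (21). The function $e^{i\mathcal E_nt/\hbar}\psi_n$ is the integral (21) with $F$ replaced by $e^{2\pi i\mu x/\tau}(1+\zeta)$, where

$$\ln(1+\zeta)=\frac i\varepsilon\Big[(\eta-\xi)x-\sum_{j\ge2}\eta^jw_j\Big]+\sum\eta^j(i\varepsilon)^kb_{jk}.$$

By Eq. (17), $\eta-\xi=O((\varepsilon^2+\xi^2)/\tau)$. Hence $\zeta=O(\varepsilon+\delta^4/\varepsilon+\delta^2)=O(\delta)$. The same bound holds for its derivative with respect to $v=\delta\mu\in[-R,R]$.

Write $\zeta(v)=\zeta(-R)+\int_{-R}^v\partial_v\zeta$ and sum over $n$. Every partial sum of the Fourier series has norm at most one, so Minkowski's inequality bounds the total contribution of $\zeta$ by $O(\delta)$. We apply this at times $0$ and $t$, and use the unitarity of $U(t)$ together with Eq. (18). This proves our main result.

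*Under the hypothesis stated after Eq. (5), for every $R$ there is a constant $C$ such that, for small $\delta$, for all profiles $F$ as above and for all $|t|\le RT_\lambda$,*

$$\big\|U(t)V_0F-e^{-i\mathcal E_*t/\hbar}\,V_tF_t\big\|\le C\delta,\tag{22}$$

*where $F_t$ has the coefficients*

$$a_n(t)=a_n\exp\Big\{-2\pi i\Big[\frac{\mu t}{\tau_c}-(\mu^2-\Gamma\delta^3\mu^3)\frac t{T_\lambda}\Big]\Big\}.\tag{23}$$

The revivals now follow by the argument of Averbukh and Perelman [1]. If the packet is confined to $|\mu|=o(1/\delta)$, the cubic term tends to zero. Write $\mu=j+q$ with integer $j$ and $|q|\le1/2$. Phases linear in $j$ only translate the profile. At $t=(p/l)T_\lambda$ the remaining factor $e^{2\pi ipj^2/l}$ has period $l$ in $j$. The state is therefore a superposition of at most $l$ translated copies of the initial packet.

At $T_\lambda/2$ and $T_\lambda$ there is a single copy. If three consecutive levels are occupied, a single copy requires the second difference $4\pi t/T_\lambda$ of the phase to be a multiple of $2\pi$. Thus the dynamics itself singles out $T_\lambda$.

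The packet also returns to its starting point. Let the coefficients, indexed by $j$, be fixed and finite in number. Near $T_\lambda$ the translation vanishes at the times $(2q+k)\tau_c$ with integer $k$. By Eq. (5), a bounded number of consecutive values of $k$ suffices to bring one of these times within any prescribed distance of a multiple of $2\pi$. At that multiple $V_t=V_0$. Hence there are times $t\in2\pi\mathbb Z$ with $t/T_\lambda\to1$ and $|\langle\psi(0)|\psi(t)\rangle|\to1$ as $\delta\to0$.

The restriction on the width cannot be relaxed in general. Fix the curve and take $|a_n|^2=\delta\,w(\delta\mu)$, where $w$ is a probability density of Schwartz class. We truncate at $R$, apply Eq. (22) and Poisson summation, and let $R\to\infty$ after $\delta\to0$. The largest overlap of $\psi(T_\lambda)$ with a translated packet then tends to

$$\max_k\Big|\int w(v)\,e^{ikv-2\pi i\Gamma v^3}\,dv\Big|.\tag{24}$$

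This is smaller than one unless $\Gamma=0$. Revivals thus become incomplete when the number of occupied levels reaches the order $(E/\hbar\omega)^{1/3}$.

Equation (19) also lets us bound the revival time without knowing the curve. Write $[G]=\langle\ln G\rangle$ for a positive function $G$. Jensen's inequality applied to Eq. (15) gives

$$\ln(T_\lambda/T_0)\le[2y/\tau]+[2y/\Delta].$$

Since $\langle2u/\tau\rangle=1$, the first term is at most $[h']$. Since $\sigma'\ge2\sqrt{yy_+}/\Delta$ by Eq. (8), the second is at most $[\sigma']$. The same equation gives $\gamma(h)h'\ge\sqrt{\sigma'\sigma'_-}$, so that

$$[h']+[\sigma']\le2\big[h'\sqrt{\gamma(h)}\,\big]\le2\ln\big\langle h'\sqrt{\gamma(h)}\,\big\rangle.$$

The last mean is the time average of $\sqrt\gamma$. In ordinary units we have shown that *on every such curve*

$$\frac{T_\lambda}{T_0}\le\Big(\,\overline{\sqrt{1+\ddot f/g}}\,\Big)^2.\tag{25}$$

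The right side is smaller than one unless the mirror is at rest. At fixed classical period, every modulation therefore shortens the revival time. For a sinusoidal mirror Eq. (25) implies $T_\lambda/T_0\le(1-\lambda^2/16)^2$.

A second bound is adapted to high energy. Suppose that $\kappa=2\pi/\tau<1$. The functions $h$ and $\sigma$ are increasing and advance by $2\pi$ in each period, so $\Delta/\tau$ and $2u/\tau$ lie between $1-\kappa$ and $1+\kappa$. With $H=(h'+h'_+)/2$, Eq. (8) gives $\sigma'\ge H(1-\kappa)/(1+\kappa)$ and

$$\overline{1/\gamma}=\Big\langle\frac{2h'^2}{\sigma'+\sigma'_-}\Big\rangle\le\Big\langle\frac{h'^2+h_+'^2}{2\sigma'}\Big\rangle\le\frac{1+\kappa}{1-\kappa}\Big(2-\Big\langle\frac{h'h'_+}H\Big\rangle\Big).$$

Because $\langle H\rangle=1$, Jensen's inequality gives $\langle h'h'_+/H\rangle\ge e^{2[h']}$. The first inequality of the preceding argument gives $T_\lambda/T_0\le e^{2[h']}/(1-\kappa)$. Combining these, we find

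$$\frac{T_\lambda}{T_0}\le\frac2{1-\kappa}-\frac{\overline{1/\gamma}}{1+\kappa}.\tag{26}$$

At high energy the right side tends to $2-\overline{1/\gamma}$. For a sinusoidal mirror this equals $2-(1-\lambda^2)^{-1/2}$.

This limiting bound is optimal, even for strong driving. Choose $0<a<1$ and $k>0$, and set $h'=1+a\tanh(k\sin\theta)$. For a Diophantine $\rho$ define the mirror by

$$4\dot f(h(\theta))=h(\theta+\rho)-2h(\theta)+h(\theta-\rho).$$

The right side multiplied by $h'$ has mean zero, so $f$ is periodic. Also $\gamma(h)=(h'_++2h'+h'_-)/4h'$ is positive. For $\tau=\rho+2\pi N$ the function $h$ solves Eq. (4) up to $O(1/N)$. For large $N$ the KAM theorem gives an exact curve within $O(1/N)$ of it.

Now let $N\to\infty$, $\rho\to\pi$ and $k\to\infty$, in this order. Then $X\to1/(1-a^2)$ and $\overline{1/\gamma}\to1+a^2$. Both sides of Eq. (26) tend to $1-a^2$. The bound is thus approached at each of its values between zero and one, and a suitable waveform reduces the revival time by an arbitrarily large factor.

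To compare with earlier work, we finally take $f=\lambda\sin t$ with small $\lambda$. Put $\phi=\tau/2$, $c=\cos\phi$ and $m=\sin\phi/\phi$. To first order

$$h'=1+A\sin\theta,\qquad \sigma'=1+B\sin(\theta+\phi),$$

$$\Delta/\tau=1+mA\sin(\theta+\phi),\qquad 2u/\tau=1+mB\sin\theta.$$

Equation (8) requires $mA+B=c(A+mB)$ and $cB=A-\lambda$. Hence $A=\lambda(1-cm)/\sin^2\phi$ and $B=\lambda(c-m)/\sin^2\phi$. By the KAM theorem the remainders are $O(\lambda^2)$. They have mean zero, so they do not contribute to $X$ in second order. The first form of Eq. (15) gives, up to $O(\lambda^3)$,

$$X=1+\tfrac12\big[A^2+(c+m)AB+(1+cm+m^2)B^2\big]=1+\frac{\lambda^2}2\,\frac{1+2c^2-4cm+m^4}{\sin^4\phi}.\tag{27}$$

Equation (1) compares revival times at fixed quantum number, so we also need $\mathcal A_0$. The phase $\Phi$ increases by $S$ along a flight, and $\Phi_{\uparrow,\downarrow}+Kt$ is periodic in $t$. Averaging gives $\mathcal A_0=\tau K+\langle S\rangle$ and $K=\langle u^2h'\rangle/2-\lambda^2/4$. To second order,

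$$K=\frac{\tau^2}8+\lambda^2\,\frac{2c-3m+m^3}{4m\sin^2\phi},\qquad \langle S\rangle=-\frac{\tau^3}{24}+\lambda^2\tau\,\frac{1-2cm+m^2}{4\sin^2\phi}.$$

Using $T_0^{(n)}=T_0\,(12\mathcal A_0/\tau^3)^{4/3}$ we arrive at

$$\frac{T_\lambda}{T_0^{(n)}}=1-\frac{\lambda^2}2\,\frac{1+2c^2-4m^2-4cm^3+5m^4}{\sin^4\phi}+O(\lambda^3).\tag{28}$$

The corresponding level shift is $-\lambda^2(1-2cm+m^2)/(4\sin^2\phi)$. Apart from a constant, its expansion in partial fractions is the Stark series of Ref. [4]. Equation (28) is therefore the sum of the second-order series found there, which provides an independent check of Eq. (19).

At the resonance $\phi=N\pi$ the leading pole of Eq. (28) is $-\frac32\lambda^2(\phi-N\pi)^{-4}$. With $E=\phi^2/2$ and $r=N\pi/\phi$, this is exactly the correction in Eq. (1). Midway between two high resonances the full correction is $-\lambda^2/2$. This saturates Eq. (26) in second order and is larger than the correction in Eq. (1) by the factor $\pi^4/48\approx2.03$.

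We have proved that full and fractional revivals persist in the Fermi accelerator on every smooth Diophantine invariant curve of the kind defined above, whatever the driving strength. Their period is given by Eq. (19) and obeys the bounds (25) and (26). The proof does not cover the interiors of resonance islands, chaotic regions or a soft mirror, and we have not evaluated the constant in Eq. (22).

For a sinusoidal mirror at high energy, Eq. (4) becomes the standard map with parameter $4\lambda$. Its last invariant curve is found numerically to break at $4\lambda\approx0.97$ [11]. Our result suggests, but does not prove, that this breakup explains the disappearance of revivals near $\lambda=0.25$ reported in Ref. [4].

---

[1] I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A **139**, 449 (1989); R. W. Robinett, Phys. Rep. **392**, 1 (2004).

[2] A. Steane, P. Szriftgiser, P. Desbiolles and J. Dalibard, Phys. Rev. Lett. **74**, 4972 (1995).

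[3] F. Saif, *Dynamical Revivals in Fermi Accelerator Model*, arXiv:quant-ph/0008104.

[4] F. Saif, G. Alber, V. Savichev and W. P. Schleich, J. Opt. B **2**, 668 (2000); arXiv:quant-ph/0006041.

[5] F. Saif and M. Fortunato, arXiv:quant-ph/0602236; S. Iqbal, Qurat-ul-Ann and F. Saif, arXiv:quant-ph/0603188; M. Ayub, K. Naseer and F. Saif, arXiv:1101.0765. For a review see F. Saif, Phys. Rep. **419**, 207 (2005).

[6] H. P. Breuer and M. Holthaus, Ann. Phys. (N.Y.) **211**, 249 (1991); for the driven triangular well see M. E. Flatté and M. Holthaus, *ibid.* **245**, 113 (1996).

[7] Y. Colin de Verdière, Invent. Math. **43**, 15 (1977); V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, Berlin, 1993).

[8] O. Lablée, arXiv:1007.3660 and arXiv:1009.0163, and references therein.

[9] M. Levi and J. Moser, Proc. Sympos. Pure Math. **69**, 733 (2001); R. de la Llave, A. González, À. Jorba and J. Villanueva, Nonlinearity **18**, 855 (2005).

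[10] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Theorems 7.7.1 and 7.7.5.

[11] J. M. Greene, J. Math. Phys. **20**, 1183 (1979).
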